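\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}^{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dP}{{\partial P}}
\newcommand{\wb}{\bar w}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\ve}{v^\varepsilon}
\newcommand{\lo}{\underline\mu}
\newcommand{\hi}{\overline\mu}
\newcommand{\sn}{~\hfill$\square$\medskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A barrier proof for oscillating Dirichlet conditions]
{On the boundary layer limit for fully nonlinear equations with oscillating
Dirichlet data: a barrier proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barles and Mironescu proved that the bounded solution of a fully nonlinear
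elliptic equation in a half-space, with periodic or almost periodic Dirichlet
data, tends to a constant far from the boundary, and that this constant is the
homogenized boundary value. We prove this by comparing the solution with one
explicit radial function. No Liouville theorem, strong maximum principle or
Krylov--Safonov estimate is needed. The same argument treats periodic and almost
periodic data, and in the second case it no longer requires the equation to be
independent of the space variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $e$ be a unit vector of $\R$ and $P:=\{x\in\R:\ x\cdot e>0\}$. This note
concerns the boundary behavior, as $\e\to0$, of the solutions of
\begin{equation}\label{hom}
\left\{
\begin{array}{rcll}
F_\e(D^2\ue,D\ue,\ue,\e^{-1}x,x)&=&0&\hbox{in }P,\\
\ue&=&g(\e^{-1}x,x)&\hbox{on }\dP,
\end{array}\right.
\end{equation}
where $F_\e$ and $g$ are continuous, and periodic in the fast variable
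$y=\e^{-1}x\in\R$. Seen at scale $\e$ near a boundary point, (\ref{hom}) becomes
\begin{equation}\label{cell}
\left\{
\begin{array}{rcll}
F(D^2v,Dv,y)&=&0&\hbox{in }P,\\
v&=&\psi&\hbox{on }\dP.
\end{array}\right.
\end{equation}
The central result of Barles and Mironescu \cite[Theorem~2.2]{BM} is that $v$
tends uniformly to a constant as $y\cdot e\to+\infty$. Our purpose is to give a
short and elementary proof of it. We also prove the well-posedness of
(\ref{cell}), on which the statement rests, and the application to (\ref{hom}),
so that no result of \cite{BM} is assumed. The parabolic variant sketched in
\cite{BM} is not discussed.

We know of two earlier methods. In \cite{BM}, translates of $v$ converge, by
H\"older estimates, to an entire solution, which is constant by a Liouville
theorem. That theorem follows an idea of Rossi (see \cite{R}). It takes a second
compactness argument and two uses of the strong maximum principle, one of them
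for a difference of viscosity solutions. Uniform convergence is then recovered
separately for periodic and for almost periodic data. Feldman \cite{F} and Lee
and Yoo \cite{LY} rely instead on the decay of oscillation in large balls given
by the Krylov--Safonov theory; see also Feldman and Kim \cite{FK} for an
exponential rate in the periodic case. This second method is quick once that
theory is granted, but it is written for operators $F(D^2v,y)$, and the decay it
uses is lost when a gradient term is present (see Section~\ref{sec:ex}). For
systems in divergence form, which call for other tools, we refer to G\'erard-Varet
and Masmoudi \cite{GVM}.

Both methods first show that $v$ is nearly constant on large balls. We skip this
step. Let $\lo$ and $\hi$ be the lower and upper limits of $v$ as
$y\cdot e\to+\infty$. By almost periodicity, every point far from $\dP$ lies at
bounded distance from a small ball on which $v$ is not much larger than $\lo$. If
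$\lo<\hi$, a radial barrier around this ball keeps $v$ a fixed amount below $\hi$
at the given point, and this contradicts the definition of $\hi$. The amount may
be extremely small and still suffice, which is why the gradient term does no harm.

The ingredients themselves are known. The barrier is Hopf's, used as in
three-spheres inequalities (see \cite{CDC} for viscosity solutions). The transfer
of almost periods from $\psi$ to $v$ and the scheme of the comparison proof come
from \cite{BM}, and the two local lemmas are obtained by the method of Ishii and
Lions \cite{IL}. From the theory of viscosity solutions we quote only three basic
tools of \cite{CIL}: Perron's method, stability, and the doubling of variables.

Section~\ref{sec:half} treats (\ref{cell}) and Section~\ref{sec:hom} treats
(\ref{hom}); the theorems are numbered as in \cite{BM}. Section~\ref{sec:ex}
contains examples and an extension to irrational directions. The two local lemmas
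are proved in Section~\ref{sec:loc}.

\section{The problem in the half-space}\label{sec:half}

Fix a basis $f_1,\dots,f_{N-1}$ of $\dP$ and set
$\Gamma:=\Z f_1+\dots+\Z f_{N-1}$. We write $P_t:=\{y:\ y\cdot e>t\}$ and
$F[\phi](y):=F(D^2\phi(y),D\phi(y),y)$. Symmetric matrices carry the operator
norm. Differential inequalities are meant in the viscosity sense, and boundary
conditions pointwise. A bounded continuous function on $\dP$ is \emph{almost
periodic} if its translates form a relatively compact set for the uniform norm.
This is Bochner's form of Bohr's definition, and it includes all continuous
periodic functions.

The hypotheses are those of \cite{BM}, except that we need no periodicity in a
direction transverse to $\dP$.

\begin{itemize}
\item[(F0)] $F(X,p,y)$ is continuous, convex in $(X,p)$ and $\Gamma$-periodic in
$y$, and $F(0,0,y)=0$.
\smallskip
\item[(F1)] For some $K>0$ and all values of the arguments,
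\begin{align*}
|F(X,p,x)-F(Y,q,y)|\le{}&K|x-y|\,(1+|p|+|q|+\|X\|+\|Y\|)\\
&+K(|p-q|+\|X-Y\|).
\end{align*}
\item[(F2)] For some $\kappa>0$, $F(X+Y,p,y)\le F(X,p,y)-\kappa\tr Y$ whenever
$Y\ge0$.
\smallskip
\item[(F3)] Some $\wb\in C(\bar P)$, bounded from above, satisfies $F[\wb]\le0$
in $P$ and tends uniformly to $-\infty$ as $y\cdot e\to+\infty$.
\end{itemize}

\begin{thm}\label{exist}
Under {\rm(F0)--(F3)}, Problem (\ref{cell}) has exactly one bounded solution
$v\in C(\bar P)$ for each bounded continuous $\psi$. If $\psi$ is
$\Gamma$-periodic, so is $v$.
\end{thm}

We first introduce the barrier used throughout. Given $r>0$, choose $\lambda$
with $\kappa\lambda>K(1+1/r)$ and set $h_r(y):=\exp(-\lambda|y|)$. With
$n=y/|y|$,
$$
Dh_r=-\lambda h_r\,n,\qquad
D^2h_r=\lambda^2h_r\,n\otimes n-\frac{\lambda h_r}{|y|}(I-n\otimes n).
$$
Hence (F1), (F2) and $F(0,0,\cdot)=0$ give, for all $c>0$ and $a\in\R$,
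\begin{equation}\label{barrier}
F[c\,h_r(\cdot-a)]<0<F[-c\,h_r(\cdot-a)]\qquad\hbox{in }\{y:\ |y-a|\ge r\}.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{exist}.} Uniqueness, and with it periodicity,
follows from the next lemma, which is proved just below.

\begin{lemma}\label{comp}
Assume {\rm(F0)--(F3)} and let $t\ge0$. Let $u,w$ be bounded on $\bar P_t$, with
$u$ usc, $w$ lsc and $F[u]\le0\le F[w]$ in $P_t$. Then
$u-w\le\sup_{\partial P_t}(u-w)$ in $P_t$.
\end{lemma}

For existence, let $z\in\dP$ and $\beta_z(y):=h_1(e)-h_1(y-z+e)$. On $\bar P$ we
have $|y-z+e|^2\ge1+|y-z|^2$. So (\ref{barrier}) applies there, and $\beta_z$
vanishes at $z$ and has a positive lower bound outside each neighborhood of $z$.
For every $\delta>0$ there is thus $C>0$ with $|\psi-\psi(z)|\le\delta+C\beta_z$
on $\dP$.

Let $v$ be the supremum of all bounded usc subsolutions that are at most $\psi$
on $\dP$. One of them is $\psi(z)-\delta-C\beta_z$, and by Lemma~\ref{comp} none
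exceeds $\psi(z)+\delta+C\beta_z$. Therefore
\begin{equation}\label{bdry}
|v-\psi(z)|\le\delta+C\beta_z\qquad\hbox{on }\bar P,
\end{equation}
so $v$ is bounded and its semicontinuous envelopes $v^*,v_*$ equal $\psi$ on
$\dP$. By Perron's method \cite[Lemmas 4.2 and 4.4]{CIL}, $v^*$ is a subsolution
and $v_*$ a supersolution. Lemma~\ref{comp} gives $v^*\le v_*$, so $v$ is a
continuous solution.\sn

\noindent{\bf Proof of Lemma~\ref{comp}.} We reduce it to the following standard
fact (see Section~\ref{sec:loc}).

\begin{lemma}\label{local}
Assume {\rm(F1)--(F2)}. Let $\Omega$ be bounded and open, $u$ usc and $w$ lsc on
$\bar\Omega$. If $F[u]\le a$ and $F[w]\ge b$ in $\Omega$ for constants $a<b$,
then $u-w$ attains its maximum on $\partial\Omega$.
\end{lemma}

After adding constants, we may assume $\sup_{\partial P_t}(u-w)=0$ and
$\wb\le u$. For $0<\theta<1$, set $u_\theta:=(1-\theta)u+\theta\wb$.

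This is a subsolution. If not, $u_\theta-\phi$ has a strict maximum at the center
of a ball in which $\phi$ is $C^2$ and $F[\phi]\ge b>0$. Let
$U:=(\phi-\theta\wb)/(1-\theta)$. When a test function $\zeta$ touches $U$ from
below, $(\phi-(1-\theta)\zeta)/\theta$ touches $\wb$ from above, and convexity
gives $b\le F[\phi]\le(1-\theta)F[\zeta]$ at that point. So $F[U]\ge b$ in the
ball, while $u-U=(u_\theta-\phi)/(1-\theta)$ has a strict maximum at its center.
This contradicts Lemma~\ref{local}.

We have $u_\theta\le w$ on $\partial P_t$ and, by (F3), on $\bar P_R$ for some
$R>t$. In the strip $t\le y\cdot e\le R$, the function
$$
\chi(y):=\exp(\nu\,y\cdot e)-\exp(\nu R)-(1+|y|^2)^{1/2}
$$
is negative and tends to $-\infty$ as $|y|\to\infty$. Take $\nu>0$ with
$\kappa\nu^2-K\nu\ge2K+1$. Then (F1) and (F2) give
$F[u_\theta+\alpha\chi]\le-\alpha$ for every $\alpha>0$. Lemma~\ref{local},
applied in the intersection of the open strip with large balls, yields
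$u_\theta+\alpha\chi\le w$ in the strip. Let $\alpha\to0$, then $\theta\to0$.\sn

We come to the main result. It contains both cases of \cite[Theorem~2.2]{BM},
namely $\psi$ $\Gamma$-periodic, and $\psi$ almost periodic with $F$ independent
of $y$.

\begin{thm}\label{main}
Assume {\rm(F0)--(F3)}, let $\psi$ be almost periodic, and let $v$ be the bounded
solution of (\ref{cell}). There is a constant $\mu(\psi,F)$ such that
$v(y+Re)\to\mu(\psi,F)$ as $R\to+\infty$, uniformly for $y\in\bar P$.
\end{thm}

The only regularity we need is uniform continuity away from $\dP$, which is
supplied by the second standard fact of Section~\ref{sec:loc}.

\begin{lemma}\label{cont}
Assume {\rm(F1)--(F2)}. If $v$ is a bounded continuous solution of $F[v]=0$ in
$P$, there is $A>0$ such that $|v(y)-v(z)|\le A|y-z|^{1/2}$ for all $y,z\in P_2$
with $|y-z|\le1$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.} Set
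$$
\lo:=\lim_{t\to+\infty}\inf_{P_t}v,\qquad \hi:=\lim_{t\to+\infty}\sup_{P_t}v.
$$
The assertion is that $\lo=\hi$. Suppose instead that $\hi=\lo+4\delta$ with
$\delta>0$.

\medskip
\noindent{\bf Step 1:} \emph{There is $L\ge1$ such that every $z\in P$ lies
within distance $L$ of a point $y\in P$ where $v(y)\le\lo+2\delta$.}

By almost periodicity, there are $\tau_1,\dots,\tau_m\in\Gamma$ such that each
$\psi(\cdot+\tau)$, $\tau\in\Gamma$, is uniformly within $\delta$ of some
$\psi(\cdot+\tau_i)$. The hyperplane through $z$ parallel to $\dP$ contains a
point $y_0$ with $v(y_0)\le\lo+\delta$, since otherwise Lemma~\ref{comp} would
give $v\ge\lo+\delta$ everywhere above it. Choose $\tau\in\Gamma$ with
$|y_0+\tau-z|\le\sum_j|f_j|$, and then the corresponding $\tau_i$. The solution
$v(\cdot+\tau-\tau_i)$ is at most $v+\delta$ on $\dP$, hence in $P$ by
Lemma~\ref{comp}. So we may take $y:=y_0+\tau-\tau_i$ and
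$L:=1+\sum_j|f_j|+\max_i|\tau_i|$.

\medskip
\noindent{\bf Step 2:} \emph{The barrier.}

Let $z\cdot e$ be large and let $y$ be given by Step~1. By Lemma~\ref{cont},
there is $r\in(0,1)$, independent of $z$, such that $v\le\lo+3\delta=\hi-\delta$
on $\bar B(y,r)$. With the exponent $\lambda$ of $h_r$, put
$$
\phi(x):=\hi+\delta\exp(-2\lambda L)-\delta\exp(-\lambda|x-y|).
$$
On $\bar B(y,r)$ we have $\phi\ge\hi-\delta\ge v$. On $\partial B(y,3L)$, $\phi$
equals a constant that exceeds $\hi$ and does not depend on $z$, so $\phi\ge v$
there once $z\cdot e$ is large enough. Between the two spheres $F[\phi]>0$ by
(\ref{barrier}), so $v-\phi$ has no local maximum there. Hence $v\le\phi$ in
$B(y,3L)$, and in particular
$$
v(z)\le\hi-\delta\bigl(\exp(-\lambda L)-\exp(-2\lambda L)\bigr).
$$
The right-hand side is a constant smaller than $\hi$, and the inequality holds
for all $z$ with $z\cdot e$ large. This contradicts the definition of $\hi$.\sn

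\begin{remark}
Convexity and (F3) served only to construct $u_\theta$. If $F$ does not depend on
$p$, one can take $u_\theta:=u-\theta\,y\cdot e$ and dispense with both, as
observed in \cite[Remark~2.1]{BM}.
\end{remark}

\section{Application to the homogenized boundary condition}\label{sec:hom}

Fix $x\in\dP$ and let $\psi$ be the restriction of $g(\cdot,x)$ to $\dP$. Since
$g$ is continuous and periodic in the fast variable, $\psi$ is almost periodic
and $g(\cdot,x')\to g(\cdot,x)$ uniformly as $x'\to x$. We make one assumption on
the equation.

\begin{itemize}
\item[(H)] There are $k>0$ and $F$ satisfying (F0)--(F3) such that, whenever
$\tau_\e\in\Gamma$ and $\e\tau_\e\to x$, the functions
$$
G_\e(X,p,u,y):=\e^kF_\e(\e^{-2}X,\e^{-1}p,u,\tau_\e+y,\e\tau_\e+\e y)
$$
converge to $F(X,p,y)$ uniformly on bounded sets.
\end{itemize}

This covers the two cases of \cite[Theorem~3.1]{BM}. In both of them,
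$\e^kF_\e(\e^{-2}X,\e^{-1}p,u,y,x'+\e y)$ converges locally uniformly in
$(X,p,u,y,x')$ to a limit satisfying (F0)--(F3). In the first case the $F_\e$ are
$\Gamma$-periodic, so $\tau_\e$ disappears from the fast variable. In the second
case the limit does not depend on the fast variable, in which periodicity lets us
replace $\tau_\e$ by a bounded vector.

\begin{thm}\label{homog}
Assume {\rm(H)}, and let $\ue\in C(\bar P)$ be uniformly bounded solutions of
(\ref{hom}) for small $\e$. Then the homogenized boundary value at $x$ is
$\bar g(x):=\mu(\psi,F)$, in the following sense. For all $R>0$ and all
$x_\e\in\dP$ tending to $x$,
$$
\limsup_{\e\to0}|\ue(x_\e+\e Re)-\bar g(x)|\le
\omega(R):=\sup_{\partial P_R}|v-\mu(\psi,F)|,
$$
where $v$ is the bounded solution of (\ref{cell}), and $\omega(R)\to0$ as
$R\to+\infty$.
\end{thm}

This is the sense in which $\bar g$ is identified in \cite{BM} (see Lemma~3.1
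there). The functions $\ue(\cdot+\e Re)$ have the same half-relaxed limits in $P$
as the $\ue$, and their boundary values near $x$ are asymptotically within
$\omega(R)$ of $\bar g(x)$. As in \cite{BM}, we leave aside the homogenization of
the equation inside $P$.

\medskip
\noindent{\bf Proof.} Theorem~\ref{main} says that $\omega(R)\to0$. Write
$\e^{-1}x_\e=\tau_\e+z_\e$ with $\tau_\e\in\Gamma$ and $z_\e$ bounded. Take a
sequence $\e\to0$ that realizes the upper limit, and along which
$z_\e\to z_0\in\dP$ and $\psi(\tau_\e+\cdot)$ converges uniformly to some
$\tilde\psi$. The functions $\ve(y):=\ue(\e\tau_\e+\e y)$ solve $G_\e=0$ in $P$,
and their boundary values tend to $\tilde\psi$ locally uniformly. By stability
\cite[Section~6]{CIL}, their upper and lower half-relaxed limits satisfy
$F[\overline v]\le0\le F[\underline v]$ in $P$.

We check that the boundary condition survives. Let $z\in\dP$, $\delta>0$ and
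$\phi:=\tilde\psi(z)+\delta+C\beta_z$. If $C$ is large, then $\ve\le\phi$ on the
boundary of $\Omega:=P\cap B(z,1)$ for all small $\e$. By (\ref{barrier}),
$F[\phi]$ has a positive minimum on $\bar\Omega$, so
$G_\e(D^2\phi,D\phi,\ve,y)>0$ in $\Omega$ for small $\e$. Thus $\ve-\phi$ has no
local maximum in $\Omega$, and $\ve\le\phi$ there. As $\delta$ is arbitrary,
$\overline v\le\tilde\psi$ on $\dP$. In the same way
$\underline v\ge\tilde\psi$ on $\dP$.

Now Lemma~\ref{comp} gives, for each $\e$ in the sequence,
$$
\overline v\le v(\tau_\e+\cdot)+\|\tilde\psi-\psi(\tau_\e+\cdot)\|_\infty
\qquad\hbox{in }P.
$$
Letting $\e\to0$, we get $\overline v\le\bar g(x)+\omega(R)$ on $\partial P_R$,
and likewise $\underline v\ge\bar g(x)-\omega(R)$ there. Since
$\ue(x_\e+\e Re)=\ve(z_\e+Re)$, these two inequalities at $z_0+Re$ are the
result.\sn

\section{Examples and remarks}\label{sec:ex}

Our first example shows why the method of \cite{F,LY} does not apply directly to
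gradient terms. The bounded function $u=\tanh y_1$ solves
$$
-\Delta u-2\tanh(y_1)\,\partial_1u=0\qquad\hbox{in }\R,
$$
and this operator satisfies (F1) and (F2). So these two assumptions do not force
a bounded solution in a very large ball to be nearly constant in the unit ball.

The second example concerns the form of Theorem~\ref{homog}. The functions
$\ue=\exp(-\e^{-1/2}x\cdot e)$ solve $-\Delta\ue-\e^{-1/2}e\cdot D\ue=0$ with
$g=1$. Here (H) holds with $k=2$ and $F=-\tr X$, and $\bar g=1$, yet $\ue\to0$ in
$P$. An assumption at scale $\e$ cannot exclude a second, wider layer. Doing so
is part of the interior problem.

Finally, Theorem~\ref{main} extends to irrational directions. Replace
$\Gamma$-periodicity by the assumption that $F$ and $\psi\in C(\R)$ are periodic
with respect to an arbitrary lattice $\Lambda$ of $\R$. Only Step~1 has to be
changed, and we use, as in \cite{F,LY}, lattice vectors that are almost tangent
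to $\dP$. Since $\psi$ is uniformly continuous, the constant $C$ in (\ref{bdry})
can be chosen independently of $z$. So there is $s>0$ such that
$|v-\psi|\le\delta/2$ when $0\le y\cdot e\le2s$. If $\ell\in\Lambda$ and
$|\ell\cdot e|\le s$, then $v(\cdot+\ell)\le v+\delta$ on $\partial P_s$, hence
in $P_s$ by Lemma~\ref{comp}. As $\R/\Lambda$ is compact, there are
$\tau_1,\dots,\tau_m\in\dP$ such that each point of $\dP$ is within distance $s$
of some $\tau_i+\ell$ with $\ell\in\Lambda$, and then $|\ell\cdot e|\le s$. For
$z\in P_s$, apply this to $z-y_0$. The point $y:=y_0+\ell$ satisfies
$v(y)\le\lo+2\delta$ and $|y-z|\le s+\max_i|\tau_i|$, which is all that Step~2
requires.

\section{Proofs of the two local lemmas}\label{sec:loc}

Lemmas~\ref{local} and \ref{cont} belong to the general theory \cite{IL} and have
nothing to do with oscillating data. We prove them for completeness, from the
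following form of \cite[Theorem~3.2]{CIL}.

\medskip
\emph{Let $u$ be usc and $w$ lsc, with $F[u]\le a$ and $F[w]\ge b$. Suppose that
$u(x')-w(y')-\varphi(x'-y')$ has an interior local maximum at $(x,y)$, with
$\varphi$ of class $C^2$ near $x-y$. Set $p=D\varphi(x-y)$ and
$H=D^2\varphi(x-y)$. For every $\gamma>0$ there are symmetric matrices $X,Y$ such
that $F(X,p,x)\le a$, $F(Y,p,y)\ge b$ and}
\begin{equation}\label{sums}
X\xi\cdot\xi-Y\eta\cdot\eta\le(H+\gamma I)(\xi-\eta)\cdot(\xi-\eta)
\qquad\hbox{for all }\xi,\eta\in\R.
\end{equation}

One computation serves for both lemmas. Let $d:=|x-y|$ and $T:=\tr(Y-X)$, and let
$\alpha>0$ satisfy $H+\gamma I\le\alpha I$. Taking $\xi=\eta$ in (\ref{sums})
shows that $0\le Y-X\le T\,I$. Taking $|\eta|=1$ and
$\xi=\sqrt{1\pm\sigma}\,\eta$, with $0\le\sigma\le1$, then gives
$\sigma\|X\|\le T+\alpha\sigma^2$. On the other hand, by (F2) and (F1),
$$
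b-a\le F(Y,p,y)-F(X,p,x)\le-\kappa T+Kd\,(1+2|p|+2\|X\|).
$$
If $d\le\kappa/(4K)$, the choice $\sigma=4Kd/\kappa$ leads to
\begin{equation}\label{key}
b-a\le-\frac\kappa2\,T+C_0\,(d+d|p|+\alpha d^2),\qquad C_0=C_0(K,\kappa).
\end{equation}

\noindent{\bf Proof of Lemma~\ref{local}.} Suppose that the maximum is not
attained on $\partial\Omega$, and let $(x,y)$ maximize
$u(x)-w(y)-\frac j2|x-y|^2$ over $\bar\Omega\times\bar\Omega$. By
\cite[Lemma~3.1]{CIL}, $jd^2\to0$ as $j\to\infty$, and $x,y\in\Omega$ for large
$j$. With $\gamma=j$, $\alpha=2j$ and $|p|=jd$, (\ref{key}) gives
$b-a\le C_0(d+3jd^2)\to0$, a contradiction.\sn

\noindent{\bf Proof of Lemma~\ref{cont}.} Let $S:=\sup v-\inf v$ and $z\in P_2$.
It suffices to show that, for some $A$ independent of $z$,
$$
v(x)-4S|x-z|^2-v(y)-A|x-y|^{1/2}\le0\qquad\hbox{for all }x,y\in\bar B(z,1),
$$
and then to take $x=z$. Suppose that the left-hand side has a positive maximum at
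$(x,y)$. Then $|x-z|<1/2$ and $0<d<(S/A)^2$, so both points are interior if $A$
is large. By (F1), $u:=v-4S|\cdot-z|^2$ satisfies $F[u]\le16KS$ in $B(z,1)$.

Take $w=v$, $\varphi=A|\cdot|^{1/2}$, $\alpha=Ad^{-3/2}$ and $\gamma=\alpha/8$.
Then $|p|=\alpha d/2$, and $H$ has the eigenvalue $-\alpha/4$ along $n:=(x-y)/d$
and $\alpha/2$ on $n^\perp$. In particular $H+\gamma I\le\alpha I$, and
(\ref{sums}) with $\xi=-\eta=n$ gives $T\ge\alpha/2$. So (\ref{key}) implies
$$
\alpha\Bigl(\frac\kappa4-2C_0d^2\Bigr)\le16KS+C_0d.
$$
As $A\to\infty$ we have $d\to0$ and $\alpha\to\infty$, uniformly in $z$. The last
inequality therefore fails for large $A$.\sn

\end{document}
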